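# Rational quantum spheres embed in trivial matrix bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rational Natsume–Olsen sphere is a C\*-bundle over the spectrum of its centre. The main theorem of arXiv:2605.24007 asserts that this bundle embeds in a locally trivial one only when the sphere is commutative. We show that the assertion fails for every noncommutative rational sphere: each embeds in a trivial matrix bundle. We determine the possible matrix sizes exactly in two large families, which include all quantum 3-spheres. For fixed generic fibre, the least size grows exponentially with the number of noncentral generators. Embeddability extends to all quotients of finite-dimensional compact metrizable spaces by finite groups. Finally, we give a non-embeddable bundle over $S^3$ with all the properties sought in that paper.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, $\zeta_q=e(1/q)$ and $\mu_q=\langle\zeta_q\rangle$. For a skew-symmetric $\theta\in M_n(\mathbb Q)$, the sphere algebra $A_\theta=C(S_\theta^{2n-1})$ of [NO] is universal for normal elements $T_1,\dots,T_n$ with
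$$T_jT_i=e(\theta_{ij})T_iT_j,\qquad \sum_iT_i^*T_i=1.$$
It is the section algebra of a C\*-bundle $\mathcal S_\theta$ over the spectrum $X$ of its centre. The generic fibre is $M_r$, where $r^2$ is the order of the subgroup of $(\mathbb Q/\mathbb Z)^n$ generated by the columns of $\theta$.

An *embedding* of bundles is a unital, $C(X)$-linear, fibrewise injective \*-homomorphism of section algebras. An embedding into an $M_N$-bundle has *size* $N$.

### Previous results

Locally trivial matrix bundles of finite type embed in trivial ones [Ph, Proposition 2.9]. See [C2, C3] for equivariant developments. For singular bundles, embeddability can fail because a stratum is not of finite type [BG, Example 3.6], or because there is no faithful tracial expectation [C2, Proposition 2.1].

Chirvasitu [C1] asked whether it can fail in the absence of these two obstacles. Parts (1)–(3) of [C1, Theorem 0.1] show that $\mathcal S_\theta$ is a noncommutative branched cover, of finite type over its strata, with a unique tracial expectation of optimal index. Part (4) asserts that $\mathcal S_\theta$ embeds in a locally trivial subhomogeneous bundle only if $\theta$ is integral. For $n=2$, [C1, Corollary 1.8] states the necessary condition $r^2\mid N$. I know of no later correction or improvement.

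Part (4) is false, so it has to be replaced rather than strengthened. Parts (1)–(3) are unaffected.

### New results

Let $\theta$ be non-integral, and let $\ell\ge2$ be the number of noncentral generators $T_i$. Put
$$N_0=\prod_{p^a\|r}p^{\,2a\lceil(\ell-1)/(p-1)\rceil},$$
where $p$ always denotes a prime. Thus $N_0$ divides $r^{2\ell-2}$.

Let the distinct nonzero columns of $\theta$ modulo $\mathbb Z^n$ have orders $q_1,\dots,q_\kappa$, and let them occur $k_1,\dots,k_\kappa$ times. Call $\theta$ *split* if these columns are independent, that is, if $q_1\cdots q_\kappa=r^2$.

**Theorem A.** Let $\theta$ be rational and non-integral.

1. $\mathcal S_\theta$ embeds in the trivial bundle $X\times M_{N_0}$.
2. If $\mathcal S_\theta$ embeds in a locally trivial $M_N$-bundle, then $r^2\mid N$ and $N\ge2^{\ell/r^3-1}$.
3. Suppose that every prime factor of $r$ is at least $\ell$, which is automatic for $n=2$. Then $\mathcal S_\theta$ embeds in a locally trivial $M_N$-bundle if and only if $r^2\mid N$, and the bundle can be taken trivial.
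4. If $\theta$ is split, then $\mathcal S_\theta$ embeds in $X\times M_N$ if and only if $N$ is a multiple of
$$r^2\prod_{b=1}^\kappa\ \prod_{p\mid q_b}p^{\lfloor(k_b-1)/(p-1)\rfloor}.$$
If some $T_i$ is central, the same criterion holds for locally trivial bundles.

For example, take $n=\ell+1$ and $\theta_{1j}=1/p$ for $2\le j\le\ell$, with all other entries above the diagonal zero. Then $r=p$, and by (4) the least size is $p^{2+\lfloor(\ell-2)/(p-1)\rfloor}$. The case $\ell=p+1$ shows that the threshold in (3) cannot be lowered to $\ell-1$. For $p=2$ the generic fibre is $M_2$, but the least size is $2^\ell$. Outside the cases (3) and (4), I do not determine the exact set of sizes.

**Theorem B.** Let a finite group $G$ act on a compact metrizable space $M$ of finite covering dimension. Then $C(M)$ embeds over $M/G$ in $C(M/G,M_N)$ for some $N$.

Consequently every C\*-subalgebra of $C(M,M_k)$ containing $C(M/G)$ embeds in a trivial matrix bundle over $M/G$. This covers $C(M)\rtimes G$, and all rational $\theta$-deformations of such spaces along torus actions.

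The question of [C1] nevertheless has a positive answer.

**Theorem C.** There is a C\*-bundle over $S^3$, with fibre $\mathbb C^2$ at two points and $M_2$ elsewhere, that has properties (1)–(3) of [C1, Theorem 0.1] and embeds in no locally trivial subhomogeneous bundle.

### The 3-sphere, and the gap in [C1]

Let $n=2$ and let $\theta_{12}$ have denominator $q$. The centre is generated by the elements $T_i^q$ and $T_i^*T_i$. Write the points of $X=S^3$ as $(t_1w_1,t_2w_2)$, with $t_i\ge0$ and $|w_i|=1$, so that $T_i^q=t_i^qw_i$ and $T_i^*T_i=t_i^2$.

Let $S(w)$ be the cyclic shift on $\mathbb C^q$ with one of its entries $1$ replaced by $w$, and let $C=\operatorname{diag}(e(j\theta_{12}))_{j=0}^{q-1}$. Then $S(w)^q=w$ and $CS(w)=e(\theta_{12})S(w)C$. Set
$$T_1\mapsto t_1\,S(w_1)\otimes1,\qquad T_2\mapsto t_2\,C\otimes S(w_2).\tag{1}$$
The entries are constant multiples of $t_i$ and $t_iw_i$, so they are continuous on $S^3$. The sphere relations hold, and the central generators go to the correct scalars.

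The map is injective on the generic fibres because they are simple. It is injective on the two singular circles because there the surviving $T_i$ has all $q$-th roots of $w_i$ as eigenvalues. So (1) is an embedding of size $q^2$. This contradicts Theorems 0.1(4) and 1.3 of [C1].

The gap is in the proof of [C1, Proposition 1.7]. Restrict an embedding of size $qd$ to a meridian disc of the circle $t_2=0$. The $q$ eigenbundles of $T_1$ are trivial over the disc, and on its boundary $T_2$ maps each one isomorphically to the next. The determinants give $q$ winding numbers with sum $d$. Transport around the core circle permutes these numbers cyclically, so they must be equal. The proof in [C1] assumes that the restriction to the disc can be taken to be one particular embedding, whose winding numbers are $(d,0,\dots,0)$. For (1) they are $(1,\dots,1)$.

## 2. Embeddings as families of projective representations

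Let $L=\mathbb Z^n/\{m:\theta m\in\mathbb Z^n\}$ and $G=\widehat L\subset\mathbb T^n$. Both groups have order $r^2$. The group $G$ is generated by the elements $g^{(j)}=(e(\theta_{ij}))_i$, and the $j$-th coordinate of $g^{(j)}$ is $1$. Let $\chi_i\in L$ be the coordinate characters of $G$. For $F\subset\{1,\dots,n\}$ put $L_F=\langle\chi_i:i\in F\rangle$.

The matrix $\theta$ defines a nondegenerate alternating bicharacter on $L$. Using a decomposition of $L$ into cyclic groups, choose a bicharacter $c$ with $c(\chi_j,\chi_i)/c(\chi_i,\chi_j)=e(\theta_{ij})$. A *$c$-representation* consists of unitaries satisfying $u_\chi u_\psi=c(\chi,\psi)u_{\chi+\psi}$. By nondegeneracy, $L$ has a unique irreducible $c$-representation $W$. It has dimension $r$, and $\operatorname{Tr}W_\chi=0$ for $\chi\ne0$.

The assignment $T_i\mapsto\bar z_iW_{\chi_i}$ gives
$$A_\theta\cong\Big\{\sum_{\chi\in L}f_\chi W_\chi:\ f_\chi\in C(S^{2n-1}),\ f_\chi(gz)=\overline{\chi(g)}f_\chi(z)\Big\}.\tag{2}$$
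Surjectivity follows from Stone–Weierstrass. The map is injective because it is $\mathbb T^n$-equivariant and is injective on the fixed-point algebra, which is generated by the commuting positive elements $T_i^*T_i$ with sum $1$.

Hence $X=S^{2n-1}/G$. At a point $z$ with support $F=\{i:z_i\ne0\}$, the fibre is spanned by the $W_\chi$ with $\chi\in L_F$.

Let $D\subset\mathbb C^n$ be the closed unit polydisc, and put
$$U_F=\{z\in D:z_i\ne0\ \forall i\in F\},\qquad D_F=\{z\in D:|z_i|=1\ \forall i\in F\}.$$

**Definition.** A *$c$-system of size $N$* is a family of continuous maps $u^F$ from $U_F$ to the $c$-representations of $L_F$ on $\mathbb C^N$, compatible under restriction, such that
$$u^F_\chi(gz)=\chi(g)u^F_\chi(z)\qquad(g\in G).$$
A *boundary $c$-system* is defined in the same way, with $D_F$ in place of $U_F$. We also use both notions for the trivial bicharacter $1$, and we often omit the superscript $F$.

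**Lemma 1.**

(i) In a system or boundary system of size $N$, each irreducible representation of $L_F$ (for the given bicharacter) occurs in $u^F(z)$ with multiplicity $\epsilon N$. Here $\epsilon>0$ depends only on $F$ and the irreducible. For the bicharacter $c$, we have $\epsilon\ge1/r$.

(ii) $\mathcal S_\theta$ embeds in $X\times M_N$ if and only if there is a $c$-system of size $N$.

*Proof.* (i) A power of $u_\chi(z)$ is a fixed scalar, so its trace takes finitely many values. The trace is therefore constant on the connected set $U_F$ or $D_F$. By equivariance it vanishes for $\chi\neq0$. Thus the character of $u^F(z)$ is proportional to the regular character. For $c$, it equals $N/r$ times the character of $W|_{L_F}$.

(ii) Given a system, put $\phi(\sum f_\chi W_\chi)(z)=\sum f_\chi(z)u_\chi(z)$. The terms in which $u_\chi(z)$ is undefined have coefficient zero. This is $G$-invariant in $z$, $C(X)$-linear, and pointwise a \*-homomorphism. It is continuous in $z$ because $\phi(T_i)=\bar z_iu_{\chi_i}$ is. It is fibrewise injective by (i).

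Conversely, the same formula extracts equivariant $c$-representations from an embedding $\phi$. They are continuous because $u_{\chi_i}=\phi(T_i)/\bar z_i$. Extend them to $D$ by making them constant along rays. ∎

A central generator has $\chi_i=0$. Deleting its coordinate changes neither $L$, nor $c$, nor the possible sizes of systems. **In Sections 3 and 4 we therefore assume $n=\ell$.**

## 3. Existence of embeddings

For $q\ge2$ let $[q]=1+x+\dots+x^{q-1}$. Let $d(q,k)$ be the least positive integer in the ideal $([q],(1-x)^k)$ of $\mathbb Z[x]$. The next formula is a form of the classical computation of orders in the K-theory of lens spaces [KS].

**Lemma 2.** $d(q,k)=q\prod_{p\mid q}p^{\lfloor(k-1)/(p-1)\rfloor}$. In particular $d(p,k)=p^{\lceil k/(p-1)\rceil}$ and $d(q,k)>k$.

*Proof.* Put $y=x-1$. Then $d(q,k)$ is the least common denominator of the first $k$ coefficients of the power series $1/[q]$ in $y$. We have
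$$\frac q{[q]}=\prod_{1\ne\zeta\in\mu_q}\Big(1+\frac y{1-\zeta}\Big)^{-1}.$$
If $p\nmid q$, this series is $p$-integral.

If $p\mid q$, then $1-\zeta$ has $p$-adic valuation at most $1/(p-1)$, with equality exactly when $\zeta$ has order $p$. Substituting $y=(1-\zeta_p)s$ gives an integral series whose reduction is
$$\prod_{a=1}^{p-1}(1+s/a)^{-1}=(1-s^{p-1})^{-1}.$$
So the coefficient of $y^j$, a rational number, has valuation at least $-j/(p-1)$, with equality when $(p-1)\mid j$. This gives the formula. The inequality follows from $p^s\ge1+s(p-1)$. ∎

Call a continuous map $v:\mathbb C^k\setminus0\to U(d)$ *$q$-cyclic* if $v^q=1$ and $v(\zeta w)=\zeta v(w)$ for all $\zeta\in\mu_q$.

**Lemma 3.**

(i) There is a $q$-cyclic map with $d=d(q,k)$.

(ii) There is a $q$-cyclic map with $d=q^k$ satisfying $v(\lambda w)=\rho(\lambda)v(w)\rho(\lambda)^{-1}$ for all $\lambda\in\mathbb T^k$, where $\rho$ is a unitary representation of $\mathbb T^k$.

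*Proof.* Let $\rho_0(\lambda)=\operatorname{diag}(1,\lambda,\dots,\lambda^{q-1})$ and $C=\rho_0(\zeta_q)$. Let $S$ be the cyclic shift, so that $CS=\zeta_qSC$.

(i) Recall from [A, §2.7] that
$$K^0(S^{2k-1}/\mu_q)=\mathbb Z[x]/(x^q-1,(1-x)^k),\tag{3}$$
where $x$ is the canonical flat line bundle. Write $d=P(x)[q]+Q(x)(1-x)^k$. Then $P(1)=d/q$, so $(d/q)[q]=d$ in the ring (3).

Thus the flat bundle with holonomy $C\otimes1_{d/q}$ is stably trivial. Its rank exceeds $k$ and the base has dimension $2k-1$, so it is trivial. A trivialization is a map $R:S^{2k-1}\to U(d)$ with $R(\zeta_qw)=R(w)(C\otimes1)$. Take $v=R(S\otimes1)R^{-1}$ and extend it radially.

(ii) We use the generalized Clifford matrices $\gamma_j=C^{\otimes(j-1)}\otimes S\otimes1^{\otimes(k-j)}$. They satisfy $\gamma_j^q=1$ and $\gamma_l\gamma_j=\zeta_q\gamma_j\gamma_l$ for $l>j$. The $q$-binomial theorem gives $(\sum t_j\gamma_j)^q=\sum t_j^q$.

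Put $\rho(\lambda)=\bigotimes_j\rho_0(\lambda_j)$. For $w_j=|w_j|\lambda_j$ set
$$y(w)=\Big(\sum|w_j|^q\Big)^{-1/q}\sum_j|w_j|\,\rho(\lambda)\gamma_j\rho(\lambda)^{-1}.$$
The $j$-th summand depends only on $w_j$, and is continuous. So $y$ has all the required properties except unitarity. Put $H=\sum_{i=0}^{q-1}y^{*i}y^i$. Then $y^*Hy=H$, and $v=H^{1/2}yH^{-1/2}$ works. ∎

**Proposition 4.** There is a $1$-system of size $N_0$. There is also a $1$-system $u$, of some size $N'$, and a unitary representation $\rho$ of $\mathbb T^n$ such that
$$u(tz)=\rho(t)u(z)\rho(t)^{-1}\qquad(t\in\mathbb T^n).\tag{4}$$

*Proof.* Choose a chain of subgroups from $1$ to $G$ in which each step $G'\subset G''$ has prime index and is obtained by adjoining a power of some $g^{(j)}$. Fix one step, of index $p$, and let $\omega:G''\to\mu_p$ have kernel $G'$.

Call $F$ *good* if $\omega$ is the restriction of a character $t\mapsto t^{m_F}$ with $m_F\in\mathbb Z^F$. Equivalently, $\omega$ is trivial on the stabilizer in $G''$ of a point with support $F$. Let $J$ be the set of $i$ for which $\{i\}$ is good. Since $g^{(j)}_j=1$, we have $j\notin J$.

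For $F=\{i\}\subset J$ put $h_F=|z_i|$. For good $F$ disjoint from $J$ put
$$h_F=\max\Big(0,\ \min_{i\in F}|z_i|-\max_{i\notin F\cup J}|z_i|\Big),$$
where an empty maximum is $0$. In both cases let $f_F=h_F\prod_{i\in F}(z_i/|z_i|)^{(m_F)_i}$. These functions are continuous, and $f_F(gz)=\omega(g)f_F(z)$ for $g\in G''$. They do not all vanish at any point whose support is good.

Good sets disjoint from $J$ have sizes between $2$ and $\ell-|J|$. At each point, at most one such set of a given size has $f_F\ne0$. Add together the $f_F$ of each such size, and keep the $|J|$ other functions separate. This gives a map $f:D\to\mathbb C^{\ell-1}$ with $f(gz)=\omega(g)f(z)$, which is nonzero at every point with good support.

Decompose $a\in C(D)^{G'}$ as $\sum_{s\in\mathbb Z/p}a_s$, where $a_s(gz)=\omega(g)^sa_s(z)$. For $s\neq0$, the function $a_s$ vanishes wherever $f$ does. With $v$ from Lemma 3(i), the formula
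$$a\longmapsto a_0+\sum_{s\ne0}a_s\,v(f)^{-s}\tag{5}$$
therefore defines a unital $C(D)^{G''}$-linear \*-homomorphism
$$C(D)^{G'}\to C(D)^{G''}\otimes M_{d(p,\ell-1)}.$$

Composing these maps along the chain gives a unital $C(D/G)$-linear \*-homomorphism $\phi:C(D)\to C(D/G,M_{N_0})$. The unitaries $u_{\chi_i}=\phi(\bar z_i)/\bar z_i$ commute. They satisfy the relations of $L_F$ because $\phi$ fixes invariant monomials. So they define a $1$-system.

For the second assertion, let $f$ be the tuple of all the $f_F$, without adding any together, and use Lemma 3(ii). Each $f_F$ is an eigenfunction of $\mathbb T^n$. So each map (5) is $\mathbb T^n$-equivariant, and hence so is their composite. This gives (4). ∎

If $u$ is a $1$-system, then $u_\chi\otimes W_\chi$ is a $c$-system. So $\mathcal S_\theta$ embeds in $X\times M_{rN_0}$. This already disproves [C1, Theorem 0.1(4)] for every non-integral $\theta$. We now remove the factor $r$.

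## 4. Twisting without changing the size

We use the usual rigidity of representations of finite groups. If $u$ and $u'$ are nearby projective representations with the same bicharacter, then the polar part of $\sum_\chi u'_\chi u_\chi^*$ conjugates $u$ to $u'$. This unitary depends continuously on $(u,u')$, and it is unchanged when both are multiplied by the same character. Also, the stabilizer of a point of $U_F$ is annihilated by $L_F$. Consequently the spaces of extensions and of intertwiners below form locally trivial bundles over the orbit spaces. These orbit spaces are semialgebraic, hence triangulable.

**Lemma 5.** Every boundary system extends to a system of the same size.

*Proof.* Triangulate $[0,1]^n$ by the simplices $\Delta$ whose vertices are the indicator vectors of chains $F_0\subsetneq\dots\subsetneq F_k$. Let $M_\Delta\subset D$ be the preimage of $\Delta$ under $z\mapsto(|z_i|)_i$. We extend over $M_\Delta$ by induction on $k$.

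On $M_\Delta\subset D_{F_0}$, the boundary system gives $u^{F_0}$. Over the interior of $\Delta$ it prescribes nothing more. Suppose that $j\ge1$ and that $u^{F_{j-1}}$ has been constructed. In barycentric coordinates $s_0,\dots,s_k$, we must define $u^{F_j}$ on
$$V=M_\Delta\cap U_{F_j}=\{s_j+\dots+s_k>0\}.$$
It is already given on the part $V'$ lying over $\partial\Delta$.

Shrink $s_0,\dots,s_{j-1}$ to zero and renormalize, keeping the phases of the $z_i$ fixed. This is a $G$-equivariant deformation retraction of both $V$ and $V'$ onto the same subspace. So $V'/G\subset V/G$ is a homotopy equivalence and an inclusion of a closed subpolyhedron. Every section of a fibre bundle over $V'/G$ therefore extends to $V/G$. Apply this to the bundle of extensions of $u^{F_{j-1}}(z)$ to $L_{F_j}$. ∎

**Lemma 6.** Let $P$ and $Q$ be boundary systems for the same bicharacter. Suppose that every multiplicity in Lemma 1(i) is larger for $P$ than for $Q$ by at least $n$. Then there is a continuous $G$-invariant family of isometries on $D$ intertwining $Q$ with $P$. The complement of its range carries a boundary system.

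*Proof.* We construct the isometries over $D_F/G$ by descending induction on $|F|$. They are already given on the union of the $D_{F'}/G$ with $F'\supsetneq F$.

The isometric intertwiners from $Q^F(z)$ to $P^F(z)$ form a product of Stiefel manifolds $U(a)/U(a-b)$ with $a-b\ge n$. This product is $2n$-connected, and the base has dimension at most $2n$. So the section extends.

The complement of the range is a vector bundle over the contractible space $D/G$. Trivialize it, and restrict $P$ to it. ∎

**Proposition 7.** If there is a $1$-system of size $N\ge nr$, then there is a $c$-system of size $N$.

*Proof.* Take $u$ and $\rho$ as in (4). For $g\in G$ we have $\rho(g)u_\chi\rho(g)^{-1}=\chi(g)u_\chi$. Define homomorphisms $\sigma:L\to G$ and $\tau:\mathbb Z^n\to G$ by
$$\psi(\sigma\chi)=c(\chi,\psi),\qquad\chi(\tau m)=c(\chi,m)^{-1}.$$
Then $\tilde u_\chi=u_\chi\rho(\sigma\chi)$ is a $c$-system, and it also satisfies (4).

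Let $B\subset C(D/G,M_{N'})$ consist of the functions that commute with $u^F$ on $D_F$ for every $F$. Define $\tilde B$ in the same way from $\tilde u$. Evaluation at $0$ gives rank homomorphisms $K_0(B)\to\mathbb Z$ and $K_0(\tilde B)\to\mathbb Z$.

*Claim: these two homomorphisms have the same image.* This is an instance of the invariance of K-theory under Rieffel deformation [R]. We follow the crossed-product argument of [Ka]; see also [Ku].

Both algebras are invariant under the action $(\alpha_tb)(z)=\rho(t)^{-1}b(tz)\rho(t)$ of $\mathbb T^n$. Suppose that $b\in C(D/G,M_{N'})$ has weight $m$, meaning $\alpha_tb=t^mb$. Then $\rho(g)b=g^{-m}b\rho(g)$ for $g\in G$. Putting $\tilde b=b\rho(\tau m)$, we get
$$[\tilde u_\chi,\tilde b]=c(\chi,m)^{-1}[u_\chi,b]\,\rho(\sigma\chi)\rho(\tau m).$$
So $b\mapsto\tilde b$ is a bijection between the weight-$m$ subspaces of $B$ and $\tilde B$. For $b'$ of weight $m'$ we have
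$$\tilde b\,\tilde b'=(\tau m)^{-m'}\,\widetilde{bb'},\qquad(\tilde b)^*=(\tau m)^{-m}\,\widetilde{b^*}.$$

Let $\mathbb R^n$ act through $e:\mathbb R^n\to\mathbb T^n$, with implementing unitaries $\lambda_s$ in the crossed products. Choose a real matrix $\Xi$ with $e(\Xi m)=(\tau m)^{-1}$ for all $m$. By the displayed formulas,
$$\tilde b\mapsto b\,\lambda_{\Xi m},\qquad\lambda_s\mapsto\lambda_s$$
is a covariant \*-homomorphism on the algebraic sum of the weight spaces. It is bounded because $\mathbb Z^n$ is amenable. The symmetric construction gives its inverse, so $\tilde B\rtimes\mathbb R^n\cong B\rtimes\mathbb R^n$.

The same formula defines an automorphism of $M_{N'}\rtimes\mathbb R^n$, compatible with evaluation at $0$. Connes' Thom isomorphism $K_i(A)\cong K_{i+n}(A\rtimes\mathbb R^n)$ is natural for equivariant homomorphisms [Co]. Hence the two images differ by an automorphism of $K_0(M_{N'})=\mathbb Z$. This proves the claim.

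By Lemmas 1(i) and 6, the given $1$-system, viewed as a boundary system, is a summand of $u^{\oplus k}$ for large $k$. Its range projection lies in $M_k(B)$ and has rank $N$. By the claim, there are projections $P$ and $Q$ in matrix algebras over $\tilde B$ whose ranks differ by $N$.

Since $D/G$ is contractible, the ranges of $P$ and $Q$ are trivial bundles, and they carry boundary $c$-systems. By Lemma 1(i), their multiplicities differ by at least $N/r\ge n$. Lemma 6 gives a boundary $c$-system of size $N$, and Lemma 5 extends it. ∎

**Proof of Theorem A(1).** We have $N_0\ge r^2$. So for any $p\mid r$, Lemma 2 gives
$$N_0/r\ge\sqrt{N_0}\ge d(p,\ell-1)\ge\ell.$$
Apply Propositions 4 and 7 and Lemma 1(ii). ∎

## 5. General lower bounds

**Proof of Theorem A(2).** Suppose that $\mathcal S_\theta$ embeds in a locally trivial $M_N$-bundle.

*Divisibility.* Let $Y=\{z:|z_i|=n^{-1/2}\ \forall i\}/G\subset X$. Shrinking $z_2,\dots,z_n$ to zero deforms the inclusion of this torus to a map into a circle. As $PU(N)$ is connected, the $M_N$-bundle is trivial over $Y$.

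The restriction of $A_\theta$ to $Y$ is the rational noncommutative torus $\mathcal A$. It is the endomorphism algebra of a rank-$r$ vector bundle $\mathcal E$ on $Y$; see [C1, (1.1)] and the references there. Thus $V=C(Y)^N$ is a finitely generated projective $\mathcal A$-module.

Under Morita equivalence, the forgetful map $K_0(\mathcal A)\to K^0(Y)$ is multiplication by $[\mathcal E]$. It is injective, because $K^0(Y)$ is torsion-free and $[\mathcal E]$ is rationally invertible. The algebra $\mathcal A$ is free of rank $r^2$ over $C(Y)$, with a basis of monomials. Hence
$$r^2[V]=N[1]\quad\text{in }K_0(\mathcal A).$$

Now $\mathcal A$ is obtained from $\mathbb C$ by successive crossed products by automorphisms homotopic to the identity. By the Pimsner–Voiculescu sequence [PV], the K-groups at each stage are free, and each inclusion is split injective on $K_0$. So $[1]$ belongs to a basis of $K_0(\mathcal A)$, and $r^2\mid N$.

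*Growth.* Some $\chi\ne0$ equals $\chi_i$ for $k\ge\ell/r^2$ indices $i$. Let $w\in\mathbb C^k$ denote these coordinates. Choose $j$ with $\chi(g^{(j)})\ne1$. This $j$ is not one of those indices, since $\chi_j(g^{(j)})=1$. Some power $g$ of $g^{(j)}$ satisfies $\chi(g)=\zeta_p$ for a prime $p\mid r$.

The ball $\{\|w\|\le1,\ z_j=\sqrt{1-\|w\|^2}\}\subset S^{2n-1}$ is $g$-invariant. Its quotient by $g$ is contractible, so the pullback of the $M_N$-bundle to this quotient is trivial. As in Lemma 1(ii), we obtain $u_\chi:S^{2k-1}\to U(N)$ with $u_\chi(\zeta_pw)=\zeta_pu_\chi(w)$.

Hence $N(x-1)=0$ in the ring (3) with $q=p$. Substituting $x=\zeta_p$ shows that $(1-\zeta_p)^{k-1}$ divides $N$ in $\mathbb Z[\zeta_p]$. Therefore
$$N\ge p^{(k-1)/(p-1)}\ge2^{\ell/r^3-1}.\qquad∎$$

**Proof of Theorem A(3).** Under the hypothesis, $N_0=r^2$. Use (1), (2) and direct sums. ∎

## 6. Split matrices: proof of Theorem A(4)

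If $T_n$ is central, the quotient of the hemisphere $\{z_n\ge0\}$ is contractible and contains the locus $z_n=0$. Any locally trivial bundle is therefore trivial over that locus. So it suffices to determine the sizes of $c$-systems, and we may again assume $n=\ell$.

Let $\psi_1,\dots,\psi_\kappa$ be the distinct $\chi_i$. Then $L=\bigoplus_b\langle\psi_b\rangle$ and $G=\prod_b\mu_{q_b}$. The factor $\mu_{q_b}$ acts by scalars on a block of coordinates $w_b\in\mathbb C^{k_b}$. Put $d_b=d(q_b,k_b)$. By Lemma 2, the number in A(4) is $\prod_bd_b$.

### Sufficiency

Let $v_b$ be the map of Lemma 3(i), restricted to the boundary of the polydisc in $\mathbb C^{k_b}$. The path $s\mapsto v_b(e(s/q_b)w)$, $0\le s\le1$, runs from $v_b$ to $\zeta_{q_b}v_b$. By the rigidity recalled in Section 4, it is implemented by conjugation with a path of $\mu_{q_b}$-invariant unitary functions starting at $1$.

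Use the path parameter as the radius. This gives a $\mu_{q_b}$-invariant map $Z_b$ from the whole polydisc to $U(d_b)$ such that
$$Z_bv_bZ_b^{-1}=\zeta_{q_b}v_b\quad\text{on the boundary}.$$

Put $\omega_{ab}=c(\psi_a,\psi_b)/c(\psi_b,\psi_a)$, which lies in $\mu_{q_a}\cap\mu_{q_b}$. Adding one tensor factor $\mathbb C^{d_b}$ at a time, we construct:

- unitaries $u_b$, defined where $\|w_b\|_\infty=1$, with $u_b(gz)=\psi_b(g)u_b(z)$, $u_b^{q_b}=1$ and $u_au_b=\omega_{ab}u_bu_a$;
- commuting $G$-invariant unitaries $\hat Z_b$ on $D$, with $\hat Z_bu_a\hat Z_b^{-1}=\zeta_{q_b}^{\delta_{ab}}u_a$.

Suppose that these exist for all indices $a<b$. Choose a monomial $Y$ in the $\hat Z_a$ such that $u_aYu_a^{-1}=\omega_{ab}Y$ for all $a<b$. Set
$$u_b=v_b(Yw_b),\qquad\hat Z_b=Z_b(Yw_b).$$
Here we apply the functional calculus of $Y$, tensored with the identity of $M_{d_b}$, to the functions $\lambda\mapsto v_b(\lambda w_b)$ and $\lambda\mapsto Z_b(\lambda w_b)$ on $\mathbb T$.

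For $a<b$, conjugation by $u_a$ replaces $Y$ by $\omega_{ab}Y$. It therefore multiplies $u_b$ by $\omega_{ab}$ and fixes $\hat Z_b$. Conjugation by $\hat Z_a$ fixes both. The remaining relations hold because the functional calculus is a homomorphism.

Finally, rescale each $u_b$ by a constant so that $u_b^{q_b}$ equals the scalar $W_{\psi_b}^{q_b}$. The $u_b$ then generate a boundary $c$-system of size $\prod d_b$. Apply Lemma 5, and take direct sums.

### Necessity

Let $u$ be a $c$-system of size $N$. Then $u\otimes\overline W$ is a $1$-system. The operators
$$a_b=\|w_b\|\,u_{\psi_b}\otimes\overline W_{\psi_b}$$
are continuous on $D$ and commute. Their Koszul complex $\mathcal K'$ has a term $\mathbb C^N\otimes\mathbb C^r$ for each $I\subset\{1,\dots,\kappa\}$. It is $G$-equivariant if $G$ acts on that term by $\psi_I=\sum_{b\in I}\psi_b$. It is exact away from $0$, because there some $a_b$ is invertible.

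Change basis in the $I$-th term by $1\otimes\overline W_{\psi_I}$. The second tensor factor of each component of the differential becomes a scalar. Thus $\mathcal K'\cong\mathcal K^{\oplus r}$, where $\mathcal K$ is an equivariant complex with terms $\mathbb C^N\otimes\psi_I$, exact away from $0$.

Write $R(G)=\bigotimes_b\mathbb Z[x_b]/(x_b^{q_b}-1)$. By the equivariant Thom isomorphism [S, §3], $K_G(D,\partial D)$ is a free $R(G)$-module of rank one, and its generator restricts at $0$ to $\prod(1-x_b)^{k_b}$. Let $\delta\in R(G)$ be the coefficient of $[\mathcal K]$. Restricting to $0$ gives
$$N\prod_b(1-x_b)=\delta\prod_b(1-x_b)^{k_b}.\tag{6}$$

Suppose that $\psi_b(g)=1$. Choose $\lambda\in\mathbb T$ that is not a root of unity, and replace $a_b$ by $a_b-t\lambda$ for $0\le t\le1$. This is a $\langle g\rangle$-equivariant homotopy of Koszul complexes. The nonzero eigenvalues of $a_b$ are positive multiples of roots of unity, so for $t>0$ the complex is exact everywhere. Hence $r\delta(g)=0$.

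So $\delta$ vanishes whenever some $x_b=1$. It therefore lies in the tensor product of the augmentation ideals, and is divisible by $\prod(1-x_b)$.

Put $\Lambda_b=\mathbb Z[x_b]/([q_b])$. The element $1-x_b$ is invertible in $\Lambda_b\otimes\mathbb Q$. Equation (6) now gives
$$N\bigotimes_b(1-x_b)^{-k_b}\in\bigotimes_b\Lambda_b.$$

By definition, $d_b$ is the least positive integer for which $\xi_b=d_b(1-x_b)^{-k_b}$ lies in $\Lambda_b$. This lattice vector is primitive. Indeed, a prime dividing $\xi_b$ would divide $\xi_b(1-x_b)^{k_b}=d_b$, contradicting minimality. A tensor product of primitive vectors is primitive, so $\prod d_b$ divides $N$. ∎

## 7. Finite groups: proof of Theorem B

The construction is a finite-dimensional version of the flip technique used by Dadarlat and Winter to trivialize fields of strongly self-absorbing algebras [DW]. It does not depend on the preceding sections.

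Embed $M$ in some $\mathbb R^k$. Taking all $G$-translates of this embedding places $M$ equivariantly in a permutation representation, and hence in a simplex whose vertices are permuted by $G$. Embeddings restrict to closed invariant subsets, so we may assume that $M$ is this simplex.

Let $P$ be the poset of faces of the barycentric subdivision of $M$, and put $h(v)=1+\dim v$. If $v<w$, then $h(v)<h(w)$ and $G_w\subset G_v$. Identify $M$ with the order complex of $P$. Each point is then uniquely of the form
$$y=\sum_{i=0}^kt_iv_i,\qquad v_0<\dots<v_k,\quad t_i>0,$$
and its stabilizer is $G_{v_k}$.

**Step 1: nested matrix algebras.** Let $E_j=\operatorname{End}(\ell^2G)^{\otimes j}$, with the diagonal action of $G$ by left translation. Include $E_j$ in $E_{j+1}$ by $a\mapsto a\otimes1$.

For a subgroup $H$, choose $\pi:G\to H$ with $\pi(hg)=h\pi(g)$ for $h\in H$. The formula
$$\iota(a)=\sum_{g\in G}(\pi(g)\cdot a)\otimes e_{gg}$$
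defines a unital embedding $E_j\to E_{j+1}^H$. On $E_j^H$ it is the standard inclusion.

For one $v$ in each orbit of $P$, let $\iota_v$ be this map with $H=G_v$ and $j=h(v)$. Put $\iota_{gv}=g\circ\iota_v$, which is well defined. The image $B_v$ of $\iota_v$ is a full matrix algebra containing $E_{h(v)}^{G_v}$. For $v<w$ we have
$$B_v\subset E_{h(v)+1}^{G_v}\subset E_{h(w)}^{G_w}\subset B_w.$$

Let $\mathcal M=\bigotimes_{j=1}^{\max h}E_j$. Let $\lambda_v:B_v\to\mathcal M$ be $\iota_v^{-1}$ followed by the inclusion of the $h(v)$-th factor. Then $\lambda_{gv}\circ g=\lambda_v$.

**Step 2: interpolation.** Two commuting unital copies $\beta,\beta'$ of a matrix algebra have a flip $\Sigma=\sum\beta(e_{ab})\beta'(e_{ba})$. It is a self-adjoint unitary exchanging the two copies, and it does not depend on the matrix units. Put $\Sigma^s=\exp(i\pi s(1-\Sigma)/2)$.

For $y$ as above, define homomorphisms $B_{v_k}\to\mathcal M$ by descending induction:
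$$\varphi_k=\lambda_{v_k},\qquad\varphi_i=\operatorname{Ad}(\Sigma_i^{s_i})\circ\varphi_{i+1},\qquad s_i=\frac{t_i}{t_i+\dots+t_k}.$$
Here $\Sigma_i$ is the flip of $\varphi_{i+1}|_{B_{v_i}}$ and $\lambda_{v_i}$. These commute because $\varphi_{i+1}$ uses only tensor factors of index greater than $h(v_i)$. Put $\varphi_y=\varphi_0$. By construction, $\varphi_{gy}\circ g=\varphi_y$.

Suppose that $y'$ ranges over the open simplex with vertices $v_0,\dots,v_k$ and tends to a point $y$ with top vertex $v_l$. If $l<k$, then $s'_l\to1$, so $\varphi'_l|_{B_{v_l}}\to\lambda_{v_l}$. If $l=k$, this holds trivially. For $i<l$ we have $s'_i\to s_i$, where $s_i=0$ for the vertices absent from $y$. Hence
$$\varphi_{y'}|_{B_{v_l}}\to\varphi_y.\tag{7}$$

**Step 3: the embedding.** For $f\in C(M)$ put $\hat f(y)=\sum_gf(g^{-1}y)e_{gg}\in E_1$. This is continuous and equivariant in $y$. In particular $\hat f(y)\in E_1^{G_y}\subset B_{v_k}$. Define
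$$\phi(f)(y)=\varphi_y(\hat f(y)).$$
This function is $G$-invariant. It is continuous by (7), since the maps $\varphi_{y'}$ are contractive and there are finitely many simplices. The map $\phi$ is a unital $C(M/G)$-linear \*-homomorphism. It is fibrewise injective because each $\varphi_y$ is injective. ∎

For a $\mathbb T^n$-space $M$ and rational $\theta$, the deformation of $C(M)$ is given by (2), with $M$ in place of the sphere. It lies between $C(M/G)$ and $C(M,M_r)$, which justifies the consequence stated after Theorem B.

## 8. A non-embeddable cover: proof of Theorem C

We replace the finite group by a circle. Let $\mathbb T$ act on $S^4\subset\mathbb C^2\times\mathbb R$ by $\lambda(z,s)=(\lambda z,s)$. The quotient is the suspension of $\mathbb{CP}^1$, which is $S^3$. Put
$$A=\{f\in C(S^4,M_2):f(\lambda z,s)=\operatorname{Ad}(\operatorname{diag}(1,\lambda))f(z,s)\ \ \forall\lambda\in\mathbb T\}.$$

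The fibres are the diagonal algebra $\mathbb C^2$ at the two poles and $M_2$ elsewhere. The centre is $C(S^3)$. Over the generic stratum $S^2\times(-1,1)$, the bundle is $\operatorname{End}(1\oplus H)$ for a Hopf line bundle $H$, so it has finite type.

The map $E=\frac12\operatorname{Tr}$ is a tracial expectation onto the centre. It is unique because the points with simple fibre are dense. The map $2E-\mathrm{id}$ is positive, and $2$ is the optimal constant. So properties (1)–(3) of [C1, Theorem 0.1] hold.

Suppose that $A$ embeds in a locally trivial subhomogeneous bundle. Over the closed northern hemisphere, a 3-ball, that bundle is trivial. So it acts faithfully on a trivial vector bundle there. The constant projections $e_{11},e_{22}\in A$ cut out vector bundles $V_1,V_2$ of positive rank, and both are trivial on the ball.

On the equator $S^2$, the corner $e_{22}Ae_{11}$ is the space of sections of $H^{\pm1}$. Multiplication gives $H^{\pm1}\otimes V_1\cong V_2$. Taking first Chern classes yields $\pm\operatorname{rank}V_1=0$ in $H^2(S^2;\mathbb Z)=\mathbb Z$, a contradiction. ∎
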